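\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tr}{\operatorname{tr}}

\title[Spin systems with non-resonant spectra]{Quantum spin systems with non-resonant spectra for generic interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that almost every translation invariant interaction of unit-cube range, in any dimension and with any number of states per site, satisfies the no-resonance condition to all orders on every box: two sums of equally many energies agree only if they have the same terms. We obtain corresponding results for qubit rings of prime length, and for random-field Ising and Heisenberg models with fixed couplings.

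The proof shows that the monodromy group of the eigenvalues, as functions of the couplings, is doubly transitive. Following a method of Li, we send couplings to infinity and pass factors of the characteristic polynomial to principal submatrices. This reduces a box to one of its faces, and finally to a single site.
\end{abstract}
\maketitle

\section{Introduction}

Arithmetic hypotheses on energy levels underlie much of the rigorous theory of thermalization; see \cite{GE16} for a survey. Von Neumann \cite{vN29} assumed that no energy, and no difference of two distinct energies, is repeated. The equilibration theorems of \cite{Tas98,Rei08,LPSW09} rest on the same assumption, and its versions of higher order control the higher moments of the time evolution \cite{Sre99,Mar24}. To state them, let $E_1,\dots,E_N$ be the eigenvalues of a Hermitian matrix, listed with multiplicity. A \emph{resonance} is a nonzero $c\in\Z^N$ with
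\[
\sum_a c_a=0,\qquad \sum_a c_aE_a=0 .
\]
Its \emph{order} is $\frac12\sum_a|c_a|$. The matrix is \emph{non-resonant} if it has no resonance. Von Neumann's hypothesis excludes orders one and two.

Generic interacting local Hamiltonians are widely expected to be non-resonant \cite{Mar24,RP24}. The rigorous results that we know of concern orders at most two. Keating, Linden and Wells \cite{KLW15} proved that a generic translation invariant qubit ring of odd prime length has simple spectrum. Huang and Harrow \cite{HH19} studied generic non-degeneracy of translation invariant systems and its dynamical consequences. Huang \cite{Hua21} verified von Neumann's hypothesis for almost every local Hamiltonian, when all couplings may vary from site to site. The difficulty is that there are exponentially many eigenvalues and few parameters. Under translation invariance, the number of parameters does not grow with the system at all.

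Our approach comes from the work of Li \cite{Li26} on periodic graph operators, which builds on Faust and Liu \cite{FL26}. Li treats the potential as a complex variable and computes the monodromy group of the eigenvalues by sending one diagonal entry to infinity. The same limit shows that a splitting of the characteristic polynomial is inherited by principal submatrices. In that setting every diagonal entry is a free variable. We show that the method still works with a bounded number of variables, and use it to exclude resonances of every order.

Place a copy of $\C^q$, $q\ge2$, at each site of $\Z^d$. For $I\subset\{1,\dots,d\}$ let
\[
C_I=\{v\in\{0,1\}^d : v_i=0\text{ for } i\notin I\}.
\]
These sets are a site, bonds, plaquettes, and so on. An \emph{interaction} $\Phi=(\Phi_I)$ consists of a Hermitian operator on the sites of each $C_I$. For a box $\Lambda\subset\Z^d$, that is, a product of finite intervals, put
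\[
H_\Lambda(\Phi)=\sum_I\ \sum_{v:\ v+C_I\subset\Lambda}\Phi_{I,v},
\]
where $\Phi_{I,v}$ is the translate of $\Phi_I$ to $v+C_I$. For $d=1$ this is the general translation invariant nearest neighbor chain with free ends. Our main result is the following.

\begin{thm}\label{main}
Let $d\ge1$ and $q\ge2$. For Lebesgue almost every interaction $\Phi$, the Hamiltonian $H_\Lambda(\Phi)$ is non-resonant for every box $\Lambda$. This holds in particular if the real coordinates of $\Phi$ are algebraically independent over $\Q$.
\end{thm}

The same follows for any larger finite range. In one dimension the couplings can be fixed in advance. Let $S^x,S^y,S^z$ be the spin matrices on $\C^q$, let $n\ge2$, and consider
\begin{equation}\label{chain}
A=\sum_{j=1}^{n-1}\sum_{\alpha,\gamma}J_j^{\alpha\gamma}S_j^\alpha S_{j+1}^\gamma+\sum_{j=1}^n g_j ,
\end{equation}
where the $J_j$ are real $3\times3$ matrices and $g_j$ is a Hermitian operator on site $j$.

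\begin{thm}\label{fixed}
Assume that
\begin{enumerate}
\item[] $\mathrm{I}$. $t_j:=J_j^{xx}+J_j^{yy}+i(J_j^{xy}-J_j^{yx})\ne0$ for every $j$;
\item[] $\mathrm{II}$. $K:=J_1^{xz}S^x+J_1^{yz}S^y+J_1^{zz}S^z\neq0$.
\end{enumerate}
Then $A+B\sum_jS_j^z+\beta$ is non-resonant for almost every pair $(B,\beta)$, where $B\in\R$ and $\beta$ is a Hermitian operator on site $1$.
\end{thm}

This covers the Heisenberg chain and, after a rotation, the Ising chain in a tilted field, each with a generic field at one end. The proof also gives explicit examples. In terms of Pauli matrices,
\begin{equation}\label{example}
\sum_{j=1}^{n-1}\vec\sigma_j\cdot\vec\sigma_{j+1}+e\sum_{j=1}^n\sigma_j^z+e^{\sqrt2}\sigma_1^x+e^{\sqrt3}\sigma_1^y+e^{\sqrt5}\sigma_1^z
\end{equation}
is non-resonant for every $n\ge2$.

On a ring, the Hamiltonian preserves the eigenspaces of the translation, which we call momentum sectors.

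\begin{thm}\label{ring}
Let $n\ge5$ be prime. For almost every Hermitian $h$ on $\C^2\otimes\C^2$, every resonance of $\sum_{j\in\Z/n}h_{j,j+1}$ is constant on each momentum sector. Hence the restriction to each sector is non-resonant, and there is no resonance of order less than $(2^n-2)/n$. A resonance of exactly this order always exists.
\end{thm}

Our last theorem concerns disorder. Index the basis of $n$ qubits by $\sigma\in\{0,1\}^n$, and let $\nu_j$ be multiplication by $\sigma_j$. Let $A$ be Hermitian, with $A_{\sigma\sigma}$ equal to $\sum_{i<j}U_{ij}\sigma_i\sigma_j$ plus an affine function of $\sigma$. Every two-body Hamiltonian has this form. Put $U_{ji}=U_{ij}$ and $H(h)=A+\sum_jh_j\nu_j$.

\begin{thm}\label{fields}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $A_{\sigma\sigma'}\ne0$ whenever $\sigma$ and $\sigma'$ differ at exactly one site, and that the pairs $ij$ with $U_{ij}\neq0$ form a connected graph on all the sites. Then $H(h)$ is non-resonant for almost every $h\in\R^n$.
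\item[(b)] Suppose that $A$ commutes with $\sum_j\nu_j$. Let $G$ be a connected graph on the sites such that $A_{\sigma\sigma'}\ne0$ whenever $\sigma-\sigma'=e_i-e_j$ for an edge $ij$. Suppose that for some edge $ij$ the numbers $U_{il}-U_{jl}$, $l\ne i,j$, are not all equal. Then, for almost every $h$, the restriction of $H(h)$ to each eigenspace of $\sum_j\nu_j$ is non-resonant.
\end{enumerate}
\end{thm}

Part (a) includes Imbrie's chain \cite{Imb16}. Part (b) includes the random-field Heisenberg chain \cite{PH10} on at least five sites.

These theorems verify the spectral hypothesis of the results cited above. They also give the late-time part of the picture of circuit complexity proposed by Brown and Susskind \cite{BS18}.

\begin{cor}\label{complexity}
Let $H$ be a non-resonant Hamiltonian on $n$ qubits, for instance \eqref{example}, and fix a set of $g$ two-qubit gates. Consider the times $t>0$ at which $e^{-itH}$ is within $1/4$ in norm, up to a phase, of a circuit with at most $L$ gates. Their upper density is at most $(gn^2+1)^L\,2^{1-2^n}$.
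\end{cor}

Thus at least a constant times $2^n/\log n$ gates are needed at most times. Our results are qualitative: they give no lower bound on $|\sum c_aE_a|$ and no time scale. We do not treat translation invariant rings of composite length or tori of higher dimension. For $d\ge2$, Theorem \ref{main} uses the plaquette terms.

We now outline the proof. Linear relations among the eigenvalues are preserved by analytic continuation in the couplings, so it suffices to show that the monodromy group is doubly transitive. When a limit separates all the eigenvalues, we can write down elements of this group. They act on the labels as classical reversible gates, and this proves Theorems \ref{ring} and \ref{fields}.

For Theorem \ref{main} the limits remain highly degenerate, so we follow polynomial factors instead of single eigenvalues. We remove one root from the characteristic polynomial and take a factor of the quotient. Two limits at infinity pass this factor to principal submatrices, where the sum of its roots must be an affine function. A monotonicity property of the eigenvalues then forces the factor to contain states with no excitation outside one face of the box. By induction on the dimension it contains all the remaining states of this kind, so there is only one factor.

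Section \ref{basic} sets up the notation and the monodromy group. Section \ref{simple} shows that double transitivity suffices and treats a single site. Section \ref{pre} contains the lemmas on limits and monotonicity. Section \ref{mono} proves Theorems \ref{ring} and \ref{fields}. Section \ref{red} reduces a box to a face, and Section \ref{last} completes the proofs.

\section{Basics}\label{basic}

\subsection{Spin operators}
Put $S=(q-1)/2$ and $\nu=S^z+S$. We choose the basis $|0\rangle,\dots,|q-1\rangle$ of $\C^q$ with $\nu|r\rangle=r|r\rangle$. The operators $S^\pm=S^x\pm iS^y$ change $\nu$ by $\pm1$, and
\[
S^+|0\rangle\neq0,\qquad \ker S^-=\C|0\rangle .
\]
The coefficient of $S_j^+S_{j+1}^-$ in \eqref{chain} is $t_j/4$. The \emph{compression} of $W$ to a subspace with orthogonal projection $\Pi$ is $\Pi W\Pi$, acting on that subspace. In an adapted basis it is a principal submatrix.

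\subsection{Boxes and faces}
Let $\cL(\Lambda)$ be the real vector space of all $H_\Lambda(\Phi)$. Write $\Lambda=\Lambda'\times\{1,\dots,n\}$, call $\Lambda'\times\{j\}$ the $j$-th layer, and let $\cL(\Lambda')$ act on the first layer. Then
\begin{equation}\label{face}
\cL(\Lambda')\subset\cL(\Lambda).
\end{equation}
Indeed, let $\phi$ act on $C_I$, with $d\notin I$. Take $\Phi_I=\phi$, and let $\Phi_{I\cup\{d\}}$ be $-\phi$ acting on the upper face of $C_{I\cup\{d\}}$. The first term puts the translates of $\phi$ in every layer, and the second cancels them in layers $2,\dots,n$.

\subsection{Continuation of eigenvalues and monodromy group}
A \emph{family} is an affine map $H(x)=A+\sum_{i=1}^r x_iD_i$, where $A$ and the $D_i$ are Hermitian $N\times N$ matrices. We allow $x\in\C^r$ and put $P(x,\lambda)=\det(\lambda-H(x))$.

Suppose that the discriminant of $P$ in $\lambda$ is not identically zero. Near a point where it does not vanish, the roots are holomorphic functions $\lambda_1,\dots,\lambda_N$. Continuation along loops that avoid its zeros permutes them. These permutations form the \emph{monodromy group} $\Gamma$, which is also the Galois group of $P$ over $\C(x)$ \cite{Har79}.

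We call the family \emph{doubly transitive} if its discriminant is not identically zero and $\Gamma$ is transitive on ordered pairs of distinct roots. In that case the set of triples $(x,\lambda,\lambda')$, where $x$ is off the discriminant and $\lambda\neq\lambda'$ are roots, is connected. A family that contains a doubly transitive subfamily is doubly transitive.

\section{Simple cases}\label{simple}

The link between double transitivity and linear relations among roots is classical; see \cite{Gir82}. We need it in the following form.

\begin{lem}\label{relations}
Let a family with nonzero discriminant preserve a fixed orthogonal decomposition into blocks. Suppose that, for each block, the elements of $\Gamma$ that fix all roots outside it act doubly transitively on its roots. Then, for almost every real $x$, every resonance of $H(x)$ is constant on each block. The same holds in any larger family that preserves the blocks.

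In particular, a doubly transitive family is non-resonant for almost every real $x$. It is non-resonant whenever the $x_i$ are algebraically independent over the field generated by the entries of $A$ and the $D_i$.
\end{lem}

\begin{proof}
The vectors $c\in\Q^N$ with $\sum c_a\lambda_a\equiv0$ form a $\Gamma$-invariant space. Suppose that one of them is not constant on a block $I$. Let $\Gamma_I$ be the subgroup that fixes all roots outside $I$. Subtracting from $c$ its average over $\Gamma_I$ gives a nonzero relation $c'$, supported in $I$, with sum zero.

Choose $a$ with $c'_a\ne0$ and average $c'$ over the stabilizer of $a$ in $\Gamma_I$. The resulting relation says that $\lambda_a$ is the mean of the roots in $I$. By transitivity all these roots coincide, a contradiction.

Now fix $c\in\Z^N$ that is not constant on some block, and put
\[
R_c=\prod_\pi\ \sum_a c_{\pi(a)}E_a ,
\]
where $\pi$ runs over the permutations that preserve the blocks. This is a polynomial with integer coefficients in the entries of the blocks. We have shown that none of its factors vanishes identically, so $R_c(H(x))$ is a nonzero polynomial in $x$. It is then also nonzero on any larger family. There are countably many $c$, and a resonance is never constant on the whole spectrum. All the assertions follow.
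\end{proof}

If $\Lambda$ is a single site, $\cL(\Lambda)$ consists of all Hermitian $q\times q$ matrices. Its complexification contains all companion matrices, so $\Gamma$ is the full symmetric group. This will start our induction.

Neither condition in Theorem \ref{fixed} can be dropped. Let $q=2$ and $g_j=0$. If $J_j=\operatorname{diag}(1,1,0)$, then only II fails. The system is free, its eigenvalues have the form $\mathrm{const}+\sum_j\pm\varepsilon_j$, and it is resonant. If $J_j=\operatorname{diag}(0,0,1)$ and $n\ge3$, then only I fails. The spins $2,\dots,n$ are conserved, and the level splitting produced by site $1$ does not depend on spin $3$.

\section{Preliminary lemmas}\label{pre}

If $D$ is normal, the spectrum of $W+D$ lies in the closed disks of radius $\|W\|$ about the eigenvalues of $D$. A disk that is disjoint from the others contains as many eigenvalues as the multiplicity of its center. We use these standard facts freely.

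The next lemma is a block version of Lemma 4.1 and Theorem 7.1 of \cite{Li26}.

\begin{lem}\label{inherit}
Let $D$ be Hermitian, let $\delta$ be an eigenvalue, and let $\Pi$ be its eigenprojection. Let $W(w)$ be a bounded holomorphic matrix function on a domain.
\begin{enumerate}
\item[(a)] For large $|R|$, $R\in\C$, exactly $\operatorname{rank}\Pi$ eigenvalues of $W(w)+RD$ stay at bounded distance from $R\delta$. After subtraction of $R\delta$ they converge, uniformly in $w$, to the eigenvalues of the compression $\Pi W(w)\Pi$.
\item[(b)] Let $F(w,R;\lambda)$ be a monic divisor of $\det(\lambda-W(w)-RD)$, holomorphic in $(w,R)$ for large $|R|$. Form the monic polynomial with roots $\lambda-R\delta$, where $\lambda$ runs over the roots of $F$ among the eigenvalues in \textup{(a)}. As $R\to\infty$ it converges to a monic divisor of the characteristic polynomial of $\Pi W(w)\Pi$, holomorphic in $w$.
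\end{enumerate}
\end{lem}

\begin{proof}
Write $\det(\lambda+R\delta-W-RD)$ in an eigenbasis of $D$. Divide each row belonging to an eigenvalue $\delta'\ne\delta$ by $R(\delta-\delta')$. The result converges, locally uniformly in $\lambda$, to the characteristic polynomial of the compression. Hurwitz's theorem gives (a).

In (b), the selected roots are separated from the other roots of $F$. So the coefficients of the new polynomial are holomorphic in $(w,R)$. They are bounded, hence extend holomorphically to $R=\infty$. The limit is a divisor by (a).
\end{proof}

Let $\Lambda=\Lambda'\times\{1,\dots,n\}$, where $n\ge2$ and $\Lambda'$ is a box, possibly a single site. Put a copy of the chain \eqref{chain}, satisfying I and II, on each column $\{y\}\times\{1,\dots,n\}$. In this section and in Section \ref{red}, $A$ denotes the sum of these copies. Set
\[
M_j=\sum_{y\in\Lambda'}\nu_{y,j}.
\]
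For $i\in\{1,2\}$, take the terms of $A$ that involve only the layers $i,\dots,n$, as an operator on those layers. Let $A^{(i)}_m$ be its compression to $\{M_i+\dots+M_n=m\}$.

\begin{lem}\label{monotone}
Let $m\ge1$, $i\in\{1,2\}$ and $c\in\R$. There are only finitely many real $\theta$ for which $c$ is the sum of a nonempty collection of eigenvalues of $A^{(i)}_m+\theta M_i$.
\end{lem}

\begin{proof}
By Rellich's theorem \cite[Chapter II]{Kato}, the eigenvalues can be labeled as real analytic functions of $\theta$. The derivative of each is $\langle\psi,M_i\psi\rangle$ for a unit eigenvector $\psi$. We claim that $M_i\psi\neq0$. Then each of the finitely many sums is strictly increasing, and the lemma follows.

The claim is proved by the propagation argument used in the control of spin networks \cite{BG07}. The operator $A^{(i)}_m+\theta M_i$ is a diagonal matrix plus the terms $\frac{t_j}4S^+_{y,j}S^-_{y,j+1}$ and their adjoints. Suppose that $M_i\psi=\dots=M_j\psi=0$ with $j<n$. The component of the eigenvalue equation with $\nu_{y,j}=1$ reads
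\[
t_j\,S^+_{y,j}S^-_{y,j+1}\psi=0 .
\]
By condition I, $S^-_{y,j+1}\psi=0$ for every $y$, so $M_{j+1}\psi=0$. Thus $M_i\psi=0$ would give $(M_i+\dots+M_n)\psi=0$, contrary to $m\ge1$.
\end{proof}

\section{Monodromy group}\label{mono}

In this section $A$ is any Hermitian matrix and
\[
H(x)=A+\operatorname{diag}(\ell_\sigma(x)),
\]
where the $\ell_\sigma$ are distinct real linear forms. Let $\mathcal U$ be the set of complex $x$ at which the numbers $\ell_\sigma(x)$ are more than $2\|A\|$ apart. It is connected: join two of its points by a path that avoids the hyperplanes $\ell_\sigma=\ell_{\sigma'}$, and dilate the path. On $\mathcal U$ there is exactly one eigenvalue within $\|A\|$ of each $\ell_\sigma(x)$, and we label it by $\sigma$. Thus $\Gamma$ acts on the labels.

For a nonzero real linear form $\ell$, call $\{\sigma,\sigma'\}$ an \emph{$\ell$-pair} if $\sigma\ne\sigma'$, $A_{\sigma\sigma'}\neq0$ and $\ell_\sigma-\ell_{\sigma'}\in\R\ell$.

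\begin{lem}\label{gates}
Suppose that the $\ell$-pairs are disjoint and that each can be ordered so that $\ell_\sigma-\ell_{\sigma'}=\ell$. Then, for every $c\in\R$, the group $\Gamma$ contains the product of the transpositions $(\sigma\,\sigma')$ over the ordered $\ell$-pairs with $A_{\sigma\sigma}-A_{\sigma'\sigma'}=c$.
\end{lem}

\begin{proof}
Choose a real $x^*\in\ker\ell$ such that $\ell_\sigma(x^*)=\ell_{\sigma'}(x^*)$ only when $\ell_\sigma-\ell_{\sigma'}\in\R\ell$. Choose a real $y$ with $\ell(y)=1$, and put $x=Rx^*+uy$.

As $R\to\infty$, the eigenvalues separate into groups according to the value of $\ell_\sigma(x^*)$. By Lemma \ref{inherit}(a), each shifted group converges to the spectrum of a principal submatrix of $H(uy)$. This submatrix is a direct sum of $1\times1$ blocks and of one $2\times2$ block for each $\ell$-pair in the group. The block of a pair has discriminant
\[
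(u+A_{\sigma\sigma}-A_{\sigma'\sigma'})^2+4|A_{\sigma\sigma'}|^2 .
\]
Within a group the slopes $\ell_\sigma(y)$ are distinct. So the limiting eigenvalues of a group are distinct for $u$ outside a finite set.

Take a loop in the $u$-plane that is based at a large $u_0$ and avoids these finite sets. Let it wind once around each point $-c+2i|A_{\sigma\sigma'}|$ coming from a selected pair, and not around any other zero of the discriminants. It exchanges the two eigenvalues of each selected block and fixes the rest. For large $R$, uniform convergence shows that the eigenvalues of $H(Rx^*+uy)$ are permuted in the same way. The base point lies in $\mathcal U$, where the two labelings agree.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{fields}]
Here $\ell_\sigma(h)=h\cdot\sigma$. By Lemma \ref{relations} it suffices to prove double transitivity.

(a) Apply Lemma \ref{gates} with $\ell=h_j$. For each $c$, the group contains the permutation that flips $\sigma_j$ if and only if $\sum_{i\neq j}U_{ij}\s_i=c$. The product over all $c$ is the flip of $\sigma_j$. The largest value of $c$ is attained by exactly one assignment of the neighbors of $j$. Conjugating by flips, we can therefore flip $\sigma_j$ conditionally on any one assignment of its neighbors.

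Products of these permutations give $\sigma_j\mapsto\sigma_j+\sigma_i \pmod 2$ for every neighbor $i$. The graph is connected, so commutators give all elementary matrices over $\mathbb F_2$. Hence $\Gamma$ contains the affine group of $\mathbb F_2^n$, which is doubly transitive.

(b) Restrict to $\sum_j\nu_j=k$, and regard the labels as $k$-element sets. For an edge $ij$ take $\ell=h_i-h_j$, and put $w_l=U_{il}-U_{jl}$. For each $c$, the group contains the permutation that exchanges the sites $i$ and $j$ if and only if $\sum_{l\ne i,j}w_l\sigma_l=c$. The product over $c$ is the plain exchange, so $\Gamma$ contains all permutations of the sites. These act transitively on the ordered pairs $(\sigma,\sigma')$ with a given value of $r=|\sigma\setminus\sigma'|$.

Suppose that $2\le r\le\min(k,n-k)$, and use the edge $ij$ for which $w$ is not constant. Among the other $n-2$ sites, choose disjoint sets $X,Y,Z$ of sizes $r-1$, $r-1$, $k-r$, with the largest values of $w$ in $X$ and the smallest in $Y$. Then $\sum_Xw_l>\sum_Yw_l$. So one of the conditional exchanges sends $\{i\}\cup X\cup Z$ to $\{j\}\cup X\cup Z$ and fixes $\{j\}\cup Y\cup Z$. It lowers $r$ by one. Hence all ordered pairs lie in the orbit with $r=1$.
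\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ring}]
As in \cite{KLW15}, we combine free fermions with the arithmetic of prime roots of unity. Write $a_j=S_j^-$. By Lemma \ref{relations} it suffices to study the subfamily
\[
H=\sum_{j\in\Z/n}\bigl(t\,a_j^*a_{j+1}+\bar t\,a_{j+1}^*a_j+B\nu_j\bigr)+A,\qquad A=\sum_j(a_j+a_j^*),
\]
with the three parameters $\operatorname{Re}t$, $\operatorname{Im}t$ and $B$.

Let $\zeta=e^{2\pi i/n}$. For $\sigma\subset\Z/n$ with $|\sigma|=m$, let $z_1,\dots,z_m$ be the numbers $(-1)^{m-1}\zeta^p$, $p\in\sigma$. The wave functions
\[
\psi_\sigma(x_1,\dots,x_m)=\det(z_i^{x_l}),\qquad 1\le x_1<\dots<x_m\le n,
\]
form an orthogonal eigenbasis of $H-A$ \cite{LSM61}. The eigenvalue and the momentum of $\psi_\sigma$ are
\[
\ell_\sigma=mB+2\operatorname{Re}\Bigl(t\,(-1)^{m-1}\sum_{p\in\sigma}\zeta^p\Bigr),\qquad k(\sigma)=\sum_{p\in\sigma}p\in\Z/n .
\]
Since $n$ is prime, $\sum_p f(p)\zeta^p=0$ with integers $f(p)$ only if $f$ is constant. Hence the forms $\ell_\sigma$ are distinct.

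In this basis, $A_{\sigma\sigma'}$ vanishes unless the momenta agree and the sizes differ by one. We claim that it is nonzero in the remaining cases. Let $|\sigma|=m$, and let $y_1,\dots,y_{m-1}$ be the numbers attached to $\sigma'$, so that $(z_i/y_l)^n=-1$. By translation invariance we only need $\langle\psi_{\sigma'},a_1\psi_\sigma\rangle\ne0$. The Cauchy--Binet formula and column operations give
\[
\langle\psi_{\sigma'},a_1\psi_\sigma\rangle
=\det\Bigl(z_i,\ \sum_{x=1}^n(z_i/y_l)^x\Bigr)
=\det\Bigl(z_i,\ \frac{2z_i}{y_l-z_i}\Bigr).
\]
Here $i$ indexes the rows and $l$ indexes the last $m-1$ columns. The determinant is nonzero, because a nonzero function $c_0+\sum_lc_l/(y_l-z)$ has at most $m-1$ zeros.

For such a pair,
\[
\ell_\sigma-\ell_{\sigma'}=B+2\operatorname{Re}\Bigl(t\sum_pf(p)\zeta^p\Bigr),\qquad f=(-1)^{m-1}(1_\sigma+1_{\sigma'}).
\]
This form determines $f$. Indeed, two functions $f$ that give the same form differ by an integer constant $c$. The total $\sum_pf(p)=(-1)^{m-1}(2m-1)$ is congruent to $1$ modulo $4$ and has modulus less than $2n$. So $4\mid cn$ and $|cn|<4n$, whence $c=0$.

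In turn $f$ determines $m$, and it determines $k(\sigma)$ through $\sum_pp\,|f(p)|=2k(\sigma)$. Given one member of a pair, $f$ determines the other. Lemma \ref{gates} therefore applies with $\ell=\ell_\sigma-\ell_{\sigma'}$ and $c=0$. It gives an element of $\Gamma$ that exchanges $\sigma$ and $\sigma'$, and moves only sets of their momentum and of sizes $m$ and $m-1$.

Each sector contains sets of every size $1,\dots,n-1$, and the sector $k=0$ also contains $\varnothing$ and $\Z/n$. Each sector has a unique smallest set. The elements just constructed that avoid its size fix it. They are transitive on the rest of the sector, since $n\geq5$ leaves at least two further sizes. The smallest set is itself moved by one of our elements. So the hypothesis of Lemma \ref{relations} holds.

The sectors $k\ne0$ have dimension $(2^n-2)/n$, and the sector $k=0$ is larger. This gives the lower bound on the order. Finally, let $T$ be the translation. For $1\le l<n$, the operator $T^l$ permutes the sites in a single cycle. Hence $\tr(X_1Y_2T^l)=\tr(XY)$ for one-site operators $X,Y$, independently of $l$. It follows that, for any $h$, all sectors $k\ne0$ have the same trace. The difference of two of these traces is a resonance of order $(2^n-2)/n$.
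\end{proof}

\section{Reduction theorem}\label{red}

We return to $\Lambda=\Lambda'\times\{1,\dots,n\}$ and to the sum $A$ of column Hamiltonians from Section \ref{pre}. Put $M'=M_2+\dots+M_n$.

\begin{thm}\label{reduction}
If $\cL(\Lambda')$ is doubly transitive, then so is the family
\[
H(B,\beta)=A+BM'+\beta,\qquad B\in\R,\quad\beta\in\cL(\Lambda').
\]
\end{thm}

Changing $g_1$ in \eqref{chain} only translates $\beta$. We choose $g_1$ so that the compression of $A$ to $\{M'=0\}$ vanishes. The compression of $A$ to $\{M'=m\}$ is then
\begin{equation}\label{block}
\sum_{y\in\Lambda'}K_{y,1}\,\nu_{y,2}+A'_m ,
\end{equation}
where $A'_m$ differs from $A^{(2)}_m$ by a scalar.

Let $B$ and $\beta$ be complex, and let $P$ be the characteristic polynomial of $H(B,\beta)$. Let $\cX$ be the set of triples $(B,\beta,\lambda_0)$ for which $\lambda_0$ is a simple root of $P$. It is a complex manifold with local coordinates $(B,\beta)$.

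Let $\cZ$ be the set of triples $(B,\beta,\mu)$ for which $\mu$ is an eigenvalue of $\beta$ and a simple eigenvalue of $\beta+BM'$. It is connected, because the characteristic polynomial of $\beta$ is irreducible. For $z=(B,\beta,\mu)\in\cZ$ and large $|R|$, locally uniformly in $z$, the matrix
\[
R^{-1}H(RB,R\beta)=\beta+BM'+R^{-1}A
\]
has one simple eigenvalue near $\mu$. Multiplying this eigenvalue by $R$ gives a point $p(z,R)\in\cX$. All these points lie in one connected component $\cX_0$ of $\cX$.

Let $\mathbb K$ be the field generated by the function $\lambda_0$ on $\cX_0$ over the rational functions of $(B,\beta)$. Put
\[
Q=P/(\lambda-\lambda_0)\in\mathbb K[\lambda].
\]
We shall show that $Q$ is irreducible. Fix a monic factor $F\in\mathbb K[\lambda]$ of $Q$ of positive degree. Its roots are eigenvalues, so its coefficients are locally bounded, and hence holomorphic, on $\cX_0$.

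For real $B$ and Hermitian $\beta$, the eigenvalues of $\beta+BM'$ are the numbers $\mu'+mB$, where $\mu'$ is an eigenvalue of $\beta$. Call such a number \emph{isolated} if it is more than $2\|A\|$ away from the numbers given by all other pairs $(\mu',m)$.

\begin{lem}\label{count}
There are integers $f_0(m),f_1(m)\ge0$, not all zero, with $f_0(0)=0$ and the following property. Let $B$ be real, let $\beta$ be Hermitian, and let $\mu$ be a simple eigenvalue of $\beta$ such that $\mu+0\cdot B$ is isolated. Let $\lambda_0$ be the eigenvalue of $H(B,\beta)$ within $\|A\|$ of $\mu$. Then $(B,\beta,\lambda_0)\in\cX_0$. At this point, the number of roots of $F$ within $\|A\|$ of an isolated number $\mu'+mB$ is
\[
f_0(m)\ \text{ if }\mu'=\mu,\qquad \operatorname{mult}(\mu')\,f_1(m)\ \text{ if }\mu'\ne\mu .
\]
\end{lem}

\begin{proof}
Evaluate $F$ at $p(z,R)$ and divide its roots by $R$. The coefficients of the resulting monic polynomial are holomorphic in $(z,R)$ and bounded as $R\to\infty$. So it converges to a polynomial $F^\infty$, holomorphic on $\cZ$, that divides $\det(\lambda-\beta-BM')/(\lambda-\mu)$.

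Consider the parameters for which $\beta$ has simple spectrum and all the numbers $\mu'+mB$ are distinct. There the multiplicity of $\mu'+mB$ as a root of $F^\infty$ is locally constant. Since $\cL(\Lambda')$ is doubly transitive, it depends only on $m$ and on whether $\mu'=\mu$. By continuity, on all of $\cZ$,
\begin{equation}\label{limit}
F^\infty(\lambda)=\prod_m(\lambda-mB-\mu)^{f_0(m)}\,Q'(\lambda-mB)^{f_1(m)},
\end{equation}
where $Q'(\lambda)=\det(\lambda-\beta)/(\lambda-\mu)$. Also $f_0(0)=0$.

For the last assertions, replace $(B,\beta)$ by $(RB,R\beta)$ with $R\geq1$ real. Isolated numbers stay isolated. So $\lambda_0$ moves within one component of $\cX$, and the root counts do not change. Now let $R\to\infty$.
\end{proof}

\begin{lem}\label{empty}
If $m\ge1$ and $f_1(m)>0$, then $f_0(m)>0$.
\end{lem}

\begin{proof}
We first reduce the first layer to two states. Define $\beta^*\in\cL(\Lambda')$ as a sum of orthogonal projections. Each site contributes the projection onto $\{\nu\ge2\}$. Each bond contributes the projection onto the orthogonal complement of the span of $|00\rangle$ and $|01\rangle+|10\rangle$.

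A vector in $\ker\beta^*$ is symmetric under all permutations of the sites and has no two adjacent excitations. So $\ker\beta^*$ has the orthonormal basis
\[
\Omega=|0\dots0\rangle,\qquad \Omega'=|\Lambda'|^{-1/2}\sum_y|1\rangle\langle0|_y\,\Omega .
\]
For a one-site operator $g$ with entries $g_{rr'}$, the compression of $g_y$ to $\ker\beta^*$ does not depend on $y$. It equals
\[
g_{00}I+\begin{pmatrix}0&|\Lambda'|^{-1/2}g_{01}\\|\Lambda'|^{-1/2}g_{10}&|\Lambda'|^{-1}(g_{11}-g_{00})\end{pmatrix}.
\]
This has two consequences. By condition II, the compression $K_0$ of $K_y$ is not scalar. Also, for every unit vector $v\in\ker\beta^*$ there is a Hermitian $\gamma=\sum_yg_y\in\cL(\Lambda')$ whose compression is $|v\rangle\langle v|$.

Fix $v$ and a number $\rho>\|\beta^*\|$. Take $\beta=R\beta^*+s\gamma$ and $B=R\rho$, so that
\[
H=(A+s\gamma)+R(\beta^*+\rho M').
\]
The eigenspace of $\beta^*+\rho M'$ for the eigenvalue $\rho m$ is $\ker\beta^*\otimes\{M'=m\}$. By \eqref{block}, the compression of $A+s\gamma$ to it is
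\[
H_m(s)=s|v\rangle\langle v|\otimes I+K_0\otimes M_2+I\otimes A'_m .
\]
In particular $H_0(s)=s|v\rangle\langle v|$ has the simple eigenvalue $0$ for every $s\ne0$.

Let $s$ range over an annulus $\varepsilon<|s|<1/\varepsilon$, with $\varepsilon$ small, and let $|R|$ be large. By Lemma \ref{inherit}(a), $H$ has a single eigenvalue $\lambda_0$ near $0$. This defines a holomorphic map from a connected set to $\cX$.

If $s$ is real and large, and then $R\to+\infty$, the matrix $\beta$ has two simple eigenvalues $\mu\to0$ and $\mu'\to s$. Its other eigenvalues, divided by $R$, tend to points of $(0,\rho)$. So $\mu$, $\mu+mB$ and $\mu'+mB$ are isolated, and Lemma \ref{count} shows that our map takes values in $\cX_0$.

Apply Lemma \ref{inherit}(b) to $F$ and let $\varepsilon\to0$. We get a monic divisor $G_s$ of the characteristic polynomial of $H_m(s)$, holomorphic in $s\in\C\setminus\{0\}$. For large real $s$, it has $f_0(m)$ roots within $\|A\|$ of $0$, it has $f_1(m)$ roots within $\|A\|$ of $s$, and it has no others.

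The sum $\tau(s)$ of the roots of $G_s$ is holomorphic on $\C\setminus\{0\}$ and is bounded by $C(1+|s|)$. Therefore
\[
\tau(s)=\tau_0+\tau_1s .
\]
Letting $s\to0$ shows that $\tau_0$ is a sum of eigenvalues of $H_m(0)$. So $\tau_0$ lies in a finite set that does not depend on $v$.

Suppose now that $f_0(m)=0$, and let $s\to+\infty$. By Lemma \ref{inherit}(a), the roots of $G_s$ have the form $s+e+o(1)$, where $e$ is an eigenvalue of
\[
A'_m+\theta M_2,\qquad\theta=\langle v,K_0v\rangle .
\]
Hence $\tau_1=f_1(m)$, and $\tau_0$ is a sum of $f_1(m)\geq1$ eigenvalues of this matrix. Since $K_0$ is not scalar, $\theta$ fills an interval as $v$ varies. This contradicts Lemma \ref{monotone}.
\end{proof}

\begin{lem}\label{lower}
If $m\ge1$ and $f_0(m)>0$, then $f_1(m')>0$ for some $m'<m$.
\end{lem}

\begin{proof}
Take $\beta=(B+b)M_1$, so that
\[
H=(A+bM_1)+B(M_1+M').
\]
The kernel of $M_1+M'$ is one-dimensional. So for $b$ in a large disk and large $|B|$, the matrix $H$ has a single bounded eigenvalue $\lambda_0$.

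The eigenvalues of $\beta+BM'$ are $(r+m')B+rb$, where $r$ and $m'$ are the values of $M_1$ and $M'$. They are all isolated if $b$ is real and large and $B$ is real and much larger. The eigenvalue $\mu=0$ of $\beta$ is simple. By Lemma \ref{count} and connectedness, $(B,\beta,\lambda_0)\in\cX_0$.

Lemma \ref{inherit}(b) gives a monic divisor $G_b$ of the characteristic polynomial of $A^{(1)}_m+bM_1$, entire in $b$. The sum $\tau(b)$ of its roots is bounded by $C(1+|b|)$, so it is affine.

Suppose that $f_1(m')=0$ for all $m'<m$. By Lemma \ref{count}, for large real $b$ the polynomial $G_b$ has no root near $rb$ with $r\ge1$, and has $f_0(m)\geq1$ roots within $\|A\|$ of $0$. So $\tau$ is constant. This contradicts Lemma \ref{monotone}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{reduction}]
Let $m$ be least with $f_0(m)+f_1(m)>0$. If $m\ge1$, Lemma \ref{empty} gives $f_0(m)>0$, and Lemma \ref{lower} contradicts minimality. So $m=0$, and $f_1(0)>0$. By \eqref{limit}, $Q'$ divides $F^\infty$.

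This holds for every monic factor $F$ of positive degree. If $Q$ were a product of two such factors, then $(Q')^2$ would divide $\det(\lambda-\beta-BM')$. This is impossible when $\beta$ has simple spectrum and $B$ is large. Hence $Q$ is irreducible over $\mathbb K$.

It follows that the roots of $Q$ are distinct. As $\lambda_0$ is a simple root of $P$, the discriminant of $P$ is nonzero. It also follows that the stabilizer of $\lambda_0$ in the Galois group is transitive on the other roots.

Finally, two eigenvalues $\mu\neq\mu'$ of the same generic $\beta$ give two distinct points of $\cX_0$ over the same parameters. So $\lambda_0$ is not fixed by the whole group, and the group is doubly transitive.
\end{proof}

\section{Translation invariant case}\label{last}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We show by induction on the number of sites that $\cL(\Lambda)$ is doubly transitive for every box $\Lambda$. A single site was treated in Section \ref{simple}.

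Otherwise, after permuting the coordinates, we have $\Lambda=\Lambda'\times\{1,\dots,n\}$ with $n\ge2$. Choose $J_j=I$ and $g_j=0$ in \eqref{chain}. Conditions I and II hold, and $A\in\cL(\Lambda)$. By \eqref{face}, the space $\cL(\Lambda)$ contains $\cL(\Lambda')$. It therefore contains $M_1$ and $M'=(M_1+\dots+M_n)-M_1$.

So $\cL(\Lambda)$ contains the family of Theorem \ref{reduction}, which is doubly transitive by the induction hypothesis. This completes the induction.

The entries of $H_\Lambda(\Phi)$ are linear in the real coordinates of $\Phi$, with coefficients in $\Q(i)$. Up to translation there are countably many boxes. Both assertions now follow from Lemma \ref{relations}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{fixed}]
Let $\Lambda'$ be a single site. The operator $\sum_jS_j^z-M'$ acts only on site $1$. So the family in Theorem \ref{fixed} is the family of Theorem \ref{reduction}, after an invertible linear change of parameters. Apply Lemma \ref{relations}.

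For \eqref{example}, the numbers $e,e^{\sqrt2},e^{\sqrt3},e^{\sqrt5},e^{\sqrt7}$ are algebraically independent by the Lindemann--Weierstrass theorem. We use the last of them as the scalar part of $\beta$, which has no effect on resonances.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{complexity}]
We use the usual counting argument. Put $N=2^n$. The numbers $E_a-E_1$, $2\le a\le N$, are linearly independent over $\Q$. By the Kronecker--Weyl theorem, the phases $e^{-it(E_a-E_1)}$ are equidistributed on the torus of dimension $N-1$.

Fix a circuit $W$ and write it in the eigenbasis of $H$. If $\|e^{-itH}-e^{i\phi}W\|\le1/4$, then $|e^{-itE_a}-e^{i\phi}W_{aa}|\le1/4$ for each $a$. Each of the $N-1$ phases then lies in an arc of length $4\arcsin(1/4)<\pi$ that depends only on $W$. Such times have upper density at most $2^{1-N}$. There are at most $(gn^2+1)^L$ circuits with at most $L$ gates.
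\end{proof}

\end{document}
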